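\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sca}[2]{\langle #1\vert #2\rangle}
\begin{document}

\title[Sharp stability of optimal transport maps in $W_p$]{An obstacle method for sharp stability\\ of optimal transport maps in all Wasserstein distances}
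\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\mu$ be the quadratic optimal transport map from a fixed density $\rho$ on $\R^d$ to a measure $\mu$ supported in a fixed compact set. For every log-concave $\rho$ and every $1<p<\infty$ we prove that
$\|T_\mu-T_\nu\|_{L^2(\rho)}\leq C\,W_p(\mu,\nu)^{p/(2(p+1))}$.
The exponent is optimal for each such $\rho$ when $d\geq2$. For $p>2$ it exceeds the exponent $1/3$ recently obtained for $p=2$, and it tends to $1/2$. If $\rho$ is strongly log-concave or has bounded support, we also show that Brenier potentials are Lipschitz from $W_p$ to $L^p(\rho)$ for $2\leq p<\infty$, with a dimension-free constant of optimal order in $p$.

We then show that these results do not extend: (i) the bound $W_\infty^{1/2}$ holds up to a logarithm, but is false on the cube for $d\geq3$; (ii) an arbitrarily small continuous perturbation of the density can lower the exponent to $1/4$ for all $p$; (iii) the estimate fails for the uniform density on some smooth non-convex domains. The main tool is an obstacle problem for the Monge--Amp\`ere equation, which plays the role of a Calder\'on--Zygmund decomposition.
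\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $1\leq p\leq\infty$, the $p$-Wasserstein distance between two probability measures $\mu,\nu$ on $\R^d$ is
$$
W_p(\mu,\nu)=\inf_{\gamma\in\Gamma(\mu,\nu)}\|y-y'\|_{L^p(\gamma)},
$$
where $\Gamma(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$. When $p=2$ and the first measure has a density, Brenier's theorem \cite{brenier} says that the optimal coupling is unique and is given by the gradient of a convex function. All transport maps in this paper are optimal for the quadratic cost. The parameter $p$ only serves to measure the distance between targets.

\begin{definition}[Potentials and maps]
Let $\rho$ be a probability density with finite second moment, positive on a connected open set $\X$ and zero a.e.\ outside it. For a compactly supported probability measure $\mu$, the \emph{Brenier map} $T_\mu$ is the optimal transport map from $\rho$ to $\mu$. The \emph{Brenier potential} $\phi_\mu$ is the convex function, unique on $\X$, such that $T_\mu=\nabla\phi_\mu$ and $\int\phi_\mu\,d\rho=0$.
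\end{definition}

Given $\rho$ and a compact set $\Y\subset\R^d$, we look for the largest exponents $\alpha$ for which
\begin{align}
\|T_\mu-T_\nu\|_{L^2(\rho)}&\leq C\,W_p(\mu,\nu)^\alpha,\label{e:map}\\
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}&\leq C\,W_p(\mu,\nu)^\alpha\label{e:pot}
\end{align}
hold for all $\mu,\nu$ supported in $\Y$. One cannot have $\alpha>1/2$ in \eqref{e:map} in general \cite{gigli}. Delalande and M\'erigot \cite{delmer} obtained dimension-free exponents on convex domains, and Letrouit and M\'erigot extended them as follows.

\begin{theorem}[{\cite[Theorems 1.4 and 1.7]{gluing}}]\label{t:LM}
Let $p=1$.
\begin{enumerate}[(i)]
\item If $\rho=e^{-U-F}$ with $0<\kappa\,{\rm Id}\leq D^2U\leq\kappa'\,{\rm Id}$ and $F\in L^\infty(\R^d)$, then \eqref{e:map} holds with $\alpha=\kappa/(2\kappa'+7\kappa)$, and \eqref{e:pot} holds with $\alpha=1/2$ up to a logarithm.
\item If $\rho$ is bounded above and below by positive constants on a John domain, then \eqref{e:pot} holds with $\alpha=1/2$. If the boundary is rectifiable and of finite measure, \eqref{e:map} holds with $\alpha=1/6$.
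\end{enumerate}
\end{theorem}

These bounds have since been improved for $p=1$ and $p=2$. For $p=1$, M\'erigot \cite{merigot} proved \eqref{e:map} with the sharp exponent $1/4$ for all bounded densities with compact support. For $p=2$, Wang and Wang \cite{WW1} obtained the exponent $1/4$ for densities of bounded variation, where it is optimal. Still for $p=2$, the sharp exponent $1/3$ was found in \cite{openai} for the uniform density on a convex body. It was extended by Letrouit and Manole \cite{LMa}, by Ruan \cite{ruan}, and finally by Wang and Wang \cite{WW2} to all log-concave densities. Each of these four papers first proves that the potentials are Lipschitz with respect to $W_2$, by an argument specific to $L^2$. To our knowledge, no exponent larger than $1/3$ was known for general targets in dimension $d\geq2$, for any source and any $p$.

We determine the optimal exponent in \eqref{e:map} for every $p$, both for log-concave sources and for the two classes of sources in Theorem \ref{t:LM}.

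\subsection{The log-concave case}

\begin{theorem}\label{t:maps}
Let $\rho$ be a log-concave probability density on $\R^d$, let $\Y$ be compact and let $1<p<\infty$. For all probability measures $\mu,\nu$ supported in $\Y$,
\begin{equation}\label{e:main}
\|T_\mu-T_\nu\|_{L^2(\rho)}\leq C_{\rho,\Y,p}\,W_p(\mu,\nu)^{\frac{p}{2(p+1)}}.
\end{equation}
At the two ends of the range,
\begin{align}
\|T_\mu-T_\nu\|_{L^2(\rho)}&\leq C_{\rho,\Y}\,W_1(\mu,\nu)^{\frac14}\,(1+|\log W_1(\mu,\nu)|)^{\frac14},\label{e:one}\\
\|T_\mu-T_\nu\|_{L^2(\rho)}&\leq C_{\rho,\Y}\,W_\infty(\mu,\nu)^{\frac12}\,(1+|\log W_\infty(\mu,\nu)|).\label{e:infty}
\end{align}
If $d\geq2$ and $\Y$ is the unit ball, then for every log-concave $\rho$ and every $p\in[1,\infty]$, the bound \eqref{e:map} fails when $\alpha>\frac{p}{2(p+1)}$.
\end{theorem}

The case $p=2$ is that of \cite{WW2}, and the main novelty is the range $p>2$. The value $p/(2(p+1))$ first appeared in \cite{letrouit}, as an upper bound on the exponent for a specially built non-convex source.

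For the potentials we assume that
\begin{equation}\label{e:L}
L_\rho:=\min\bigl(\kappa^{-1/2},\diam(\X)\bigr)<+\infty,
\end{equation}
where $\kappa\geq0$ is such that $-\log\rho-\frac\kappa2|x|^2$ is convex. Some such assumption is needed even for $p=2$, by \cite[Corollary 1.3]{LMa}.

\begin{theorem}\label{t:pot}
There is a universal constant $C_0$ such that, for every log-concave density $\rho$ satisfying \eqref{e:L}, every $2\leq p<\infty$ and all compactly supported $\mu,\nu$,
\begin{equation}\label{e:mainpot}
\|\phi_\mu-\phi_\nu\|_{L^p(\rho)}\leq C_0\,p\,L_\rho\,W_p(\mu,\nu).
\end{equation}
For such $\rho$, the logarithmic factor in \eqref{e:infty} may be replaced by its square root.
\end{theorem}

For $p=2$, \eqref{e:mainpot} is proved with better constants in \cite{LMa}; see also \cite{openai,ruan}.

\subsection{The case $p=\infty$}

Theorem \ref{t:maps} suggests a square-root bound in $W_\infty$ with no logarithm. This is false.

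\begin{theorem}\label{t:endpoint}
Let $d\geq3$, let $\rho$ be the uniform density on a cube of side $2$, and let $\Y$ be the unit ball. Then \eqref{e:map} fails for $p=\infty$ and $\alpha=1/2$. Moreover, the best constant in the inequality $\|\phi_\mu-\phi_\nu\|_{L^p(\rho)}\leq CW_p(\mu,\nu)$ is at least $cp$, where $c>0$ is universal.
\end{theorem}

\subsection{The case of perturbed densities and non-convex domains}

Theorem \ref{t:LM} allows bounded perturbations of the density and non-convex supports. The next two results show that \eqref{e:main} allows neither. In both, $\Y$ is the unit ball.

\begin{theorem}\label{t:density}
Let $d\geq2$ and $\eta>0$. Let $\rho_0$ be a log-concave density, or the uniform density on a bounded domain. There is a continuous function $F$ with $\|F\|_\infty\leq\eta$ such that $\rho=e^{-F}\rho_0$ is a probability density with the following property: for every $p\in[1,\infty]$, \eqref{e:map} fails for all $\alpha>1/4$ and \eqref{e:pot} fails for all $\alpha>1/2$.
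\end{theorem}

Matching upper bounds are given by Theorem \ref{t:LM}, by \cite{merigot} and by Remark \ref{r:quarter}. Thus, up to logarithms, the optimal exponents in both settings of Theorem \ref{t:LM} are $1/4$ for maps and $1/2$ for potentials, whatever $p$ is. This holds even if the domain is a ball, and even for small perturbations of a Gaussian.

\begin{theorem}\label{t:domain}
Let $d\geq3$. There is a bounded $C^\infty$ domain whose uniform density does not satisfy \eqref{e:main} for any $p\in(1,\infty)$. For each integer $\ell\geq1$ there is a bounded $C^\ell$ domain whose uniform density does not satisfy \eqref{e:map} for any $p\in[1,\infty)$ and any
$$
\alpha>\frac{(\ell+1)\,p}{2((\ell+2)p+\ell)}.
$$
\end{theorem}

For instance, the exponent in $W_2$ on a $C^1$ domain can be at most $2/7$. Han and Zhu \cite{HZ} showed that the Lipschitz bound for potentials in $W_2$ fails on non-convex supports and for a continuous density on a square. Our examples use the same mechanism as the latter one, namely oscillating conditional barycenters. In \cite{HZ2} they showed that the exponent $1/2$ for potentials in $W_1$ is sharp in the class of John domains.

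We do not know whether the logarithm in \eqref{e:one} is needed when $\X$ is unbounded; for bounded $\X$ it is not \cite{merigot}. Nor do we know the exact modulus of continuity for $p=\infty$, or whether the bound $W_\infty^{1/2}$ holds in the plane.

\subsection{Proof strategies and organization of the paper}

We exchange the roles of source and target. Stability in $W_p$ follows from an $L^q$ bound, with $q$ conjugate to $p$, on how the Brenier map \emph{from} an arbitrary measure \emph{to} $\rho$ moves when $\rho$ is perturbed. This is a nonlinear form of the duality argument in \cite{LMa}. For $q=2$ the bound comes from displacement convexity.

To reach $q<2$ we solve an obstacle problem. It replaces the perturbation by a uniformly small one, and changes the Brenier map only on a set of small measure. The idea of using an obstacle problem in place of the Calder\'on--Zygmund decomposition comes from the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms. It suits our problem because it needs no ellipticity and no doubling property.

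Section \ref{s:transport} contains these estimates. Theorems \ref{t:maps} and \ref{t:pot} are deduced in Section \ref{s:proofs}. The counterexamples are built in Sections \ref{s:endpoint} and \ref{s:beyond}.

\subsection{Notation}

We write $q=p/(p-1)$. The scalar product is $\sca{\cdot}{\cdot}$, the canonical basis is $(e_i)$, and $|E|$ is the Lebesgue measure of $E$. Absolutely continuous measures are identified with their densities. The letter $C_0$ denotes universal constants. Other constants may change from line to line.

\section{Transport inequalities with an arbitrary base measure}\label{s:transport}

In this section and the next one, $\rho$ is log-concave unless stated otherwise. We write $\rho=\|\rho\|_\infty e^{-U}$, where $U\geq0$ is convex on $\X$. Log-concave densities decay exponentially, so for some $a>0$,
\begin{equation}\label{e:growth}
|x|\leq a\,(1+U(x))\qquad\text{on }\X.
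\end{equation}
A function $h$ is \emph{admissible} if $|h|\leq1/2$ and $\int h\,d\rho=0$. We then set $\rho_h=(1+h)\rho$. A \emph{base measure} is an absolutely continuous probability measure $m$ with compact support. We denote by $S_\sigma$ the Brenier map from $m$ to $\sigma$, and we set
$$
X_h=|S_{\rho_h}-S_\rho|.
$$
No constant in this section depends on $m$.

\subsection{Exchanging source and target}

Let $\T(\sigma,\mu)=\max_{\gamma\in\Gamma(\sigma,\mu)}\int\sca{x}{y}\,d\gamma$. If $\sigma$ has a density and $\mu$ is supported in the ball $B(0,R)$, the Brenier potential $\phi$ from $\sigma$ to $\mu$ may be chosen convex and $R$-Lipschitz on all of $\R^d$. We always do so. Since $\T(\sigma,\mu)=\int\phi\,d\sigma+\int\phi^*d\mu$, Young's inequality gives, for every $\sigma'$ with finite second moment,
\begin{equation}\label{e:super}
\T(\sigma',\mu)\leq\T(\sigma,\mu)+\int\phi\,d(\sigma'-\sigma).
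\end{equation}

\begin{lemma}\label{l:deriv}
Let $h,k$ be admissible and let $\phi$ be a Brenier potential from $\rho_h$ to a compactly supported measure $\mu$. The right derivative of $s\mapsto\T(\rho_{h+s(k-h)},\mu)$ at $s=0$ is $\int\phi\,(k-h)\,d\rho$.
\end{lemma}

\begin{proof}
Let $\phi_s$ be a potential from $\rho_{h+s(k-h)}$ to $\mu$ with $\phi_s(0)=0$. By \eqref{e:super}, the difference quotient lies between $\int\phi_s(k-h)\,d\rho$ and $\int\phi\,(k-h)\,d\rho$. The $\phi_s$ are equi-Lipschitz, and locally uniform convergence of convex functions implies a.e.\ convergence of their gradients. Hence any limit point of $\phi_s$ as $s\to0$ is a potential from $\rho_h$ to $\mu$, and differs from $\phi$ by a constant on $\X$. We conclude by dominated convergence.
\end{proof}

For compactly supported $\mu,\nu$ we set
$$
\Delta(\sigma)=\T(\sigma,\mu)-\T(\rho,\mu)-\T(\sigma,\nu)+\T(\rho,\nu).
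$$

\begin{lemma}\label{l:four}
For any probability measures $\rho,\sigma$ with finite second moment and any $1<p<\infty$,
$$
|\Delta(\sigma)|\leq W_p(\mu,\nu)\,\sup_m\|S_\sigma-S_\rho\|_{L^q(m)},
$$
where the supremum runs over all base measures.
\end{lemma}

\begin{proof}
Let $(Y,Y')$ be a coupling of $\mu,\nu$ that is optimal for $W_p$. Let $Z$ be independent of it and uniform in $B(0,\eps)$. The law $m_t$ of $Y_t=(1-t)Y+tY'+Z$ is a base measure. Let $S^t_\sigma$ be the Brenier map from $m_t$ to $\sigma$. The pair $(S^s_\sigma(Y_s),Y_t)$ couples $\sigma$ and $m_t$, so
$$
\T(\sigma,m_t)\geq\T(\sigma,m_s)+(t-s)\,\mathbb E\sca{S^s_\sigma(Y_s)}{Y'-Y}.
$$
Thus $t\mapsto\T(\sigma,m_t)$ is convex and Lipschitz, with derivative $\mathbb E\sca{S^t_\sigma(Y_t)}{Y'-Y}$ for a.e.\ $t$. We subtract the same formula for $\rho$, apply H\"older's inequality, integrate over $t\in[0,1]$, and let $\eps\to0$.
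\end{proof}

\subsection{Quadratic estimates}

The first estimate below is essentially the convexity of entropy along generalized geodesics \cite[Chapter 9]{AGS}. The second is a nonlinear relative of the weighted divergence estimate in \cite{WW2}, which uses a test function of the same kind.

\begin{proposition}\label{p:L2}
Let $h$ be admissible. If \eqref{e:L} holds, then
\begin{equation}\label{e:L2}
\|X_h\|_{L^2(m)}\leq C_0L_\rho\|h\|_{L^2(\rho)}.
\end{equation}
For any log-concave $\rho$, and for $\beta\geq0$, $\delta>0$ with $\beta+\delta\leq\frac1{2d}$,
\begin{equation}\label{e:L2w}
\int X_h^2\,e^{\beta\max(U\circ S_\rho,\,U\circ S_{\rho_h})}\,dm\leq\frac{C_\rho}{\delta^2}\int h^2e^{(\beta+\delta)U}d\rho.
\end{equation}
\end{proposition}

\begin{proof}
We use two facts from \cite[Section 4]{mccann}, in which $D^2\psi$ is the Alexandrov Hessian of a convex function $\psi$. First, if $\nabla\psi$ sends a density $m$ to a density $\sigma$, then $m=\sigma(\nabla\psi)\det D^2\psi$ holds $m$-a.e. Second, $\int G(\nabla\psi)\det D^2\psi\,dy\leq\int G\,dx$ for every Borel function $G\geq0$.

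\smallskip\noindent\emph{Step 1: A midpoint inequality.}
We define functions of $y$ by
$$
x_0=S_\rho(y),\quad x_1=S_{\rho_h}(y),\quad \bar x=\tfrac{x_0+x_1}2,\quad z=\tfrac{x_1-x_0}2,\quad U_i=U(x_i),\quad\bar U=\tfrac{U_0+U_1}2,
$$
$$
\tau=\tfrac{U_1-U_0}2,\qquad \ell=-\tfrac12\log(1+h(x_1)),\qquad K=\cosh^d\bigl(\tfrac{\tau+\ell}d\bigr)-1\geq0.
$$
Note that $|\ell|\leq|h(x_1)|$ and $|\ell|\leq0.35$. The map $\bar x$ is the gradient of a convex function. By the first fact and the concavity of $\det^{1/d}$, its Jacobian is at least $\|\rho\|_\infty^{-1}m\,e^{\bar U+\ell}(1+K)$. By the second fact, every $\rho$-integrable $G\geq0$ satisfies
\begin{equation}\label{e:mid}
\int G(\bar x)\,e^{\bar U-U(\bar x)}e^\ell(1+K)\,dm\leq\int G\,d\rho=\frac12\int\bigl(G(x_0)+e^{2\ell}G(x_1)\bigr)\,dm.
\end{equation}
If $\kappa>0$, then $\bar U-U(\bar x)\geq\kappa|z|^2/2$. Taking $G=1$ gives $\kappa\int e^\ell|z|^2dm\leq\int(e^\ell-1)^2dm$. This is \eqref{e:L2} with $\kappa^{-1/2}$ in place of $L_\rho$.

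\smallskip\noindent\emph{Step 2: Choice of the test function.}
Let $\beta,\delta\geq0$ with $\gamma=\beta+\delta\leq\frac1{2d}$, and let $A$ be such that $10|x|^2\leq Ae^{\delta U(x)}$ on $\X$. We set
$$
H(x,v)=Ae^{\gamma v}-e^{\beta v}|x|^2,\qquad G(x)=H(x,U(x)).
$$
The function $v\mapsto e^{-v}H(x,v)$ is non-negative and non-increasing for $v\geq U(x)$. Since $U(\bar x)\leq\bar U$, we get $G(\bar x)e^{\bar U-U(\bar x)}\geq H(\bar x,\bar U)$. Hence \eqref{e:mid} yields $\int e^\ell I\,dm\leq0$, where
$$
I=(1+K)H(\bar x,\bar U)-\tfrac12e^{-\ell}H(x_0,U_0)-\tfrac12e^{\ell}H(x_1,U_1).
$$
With $b=\beta\tau+\ell$, this quantity equals
$$
Ae^{\gamma\bar U}\bigl(1+K-\cosh(\gamma\tau+\ell)\bigr)+e^{\beta\bar U}\Bigl((|\bar x|^2+|z|^2)\cosh b+2\sca{\bar x}{z}\sinh b-(1+K)|\bar x|^2\Bigr).
$$

\smallskip\noindent\emph{Step 3: A lower bound on $I$.}
For $0\leq c\leq\frac1{2d}$, the convexity of $\cosh$ gives
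\begin{equation}\label{e:cosh}
\cosh(c\tau+\ell)\leq\tfrac12\cosh(2c(\tau+\ell))+\tfrac12\cosh(2\ell)\leq1+\tfrac K2+2\ell^2.
\end{equation}
We also have $2\sca{\bar x}{z}\sinh b\geq-\frac12|z|^2\cosh b-4(\cosh b-1)|\bar x|^2$ and $10|\bar x|^2\leq Ae^{\delta\bar U}$. Using \eqref{e:cosh} for $c=\beta$ and $c=\gamma$, we obtain
$$
I\geq\tfrac12e^{\beta\bar U}|z|^2\cosh b+Ae^{\gamma\bar U}\bigl(\tfrac K4-3\ell^2\bigr).
$$
The last term is negative only if $K<12\ell^2<2$. In that case $|\gamma\tau|\leq C_0$ by \eqref{e:cosh}, so that $e^{\gamma\bar U}\leq C_0e^{\gamma U_1}$. Moreover $e^{\beta\bar U}\cosh b\geq\frac14e^{\beta\max(U_0,U_1)}$. Therefore
$$
\int|z|^2e^{\beta\max(U_0,U_1)}dm\leq C_0A\int\ell^2e^{\gamma U_1}dm\leq C_0A\int h^2e^{\gamma U}d\rho.
$$
If $\delta>0$, then \eqref{e:growth} allows $A=40a^2\delta^{-2}$, which proves \eqref{e:L2w}. If $\X$ is bounded, we translate it so that $0\in\X$ and take $\beta=\delta=0$ and $A=10\diam(\X)^2$. This completes the proof of \eqref{e:L2}.
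\end{proof}

\subsection{The obstacle decomposition}

The following lemma is the key step of the paper.

\begin{lemma}\label{l:obstacle}
Let $m$ be a base measure, $h$ an admissible function and $\theta:\X\to(0,\frac12]$ a Borel function. There are an admissible function $g$ with $|g|\leq\theta$ and a set $E\subset\X$ such that:
\begin{enumerate}[(i)]
\item $|g|=\theta$ a.e.\ on $E$, and $g=h$ a.e.\ on $\X\setminus E$;
\item $\int_E\theta\,d\rho\leq\int_E|h|\,d\rho$;
\item $S_{\rho_g}(y)=S_{\rho_h}(y)$ for $m$-a.e.\ $y$ such that $S_{\rho_h}(y)\notin E$.
\end{enumerate}
In particular, $\|g\|_{L^1(\rho)}\leq\|h\|_{L^1(\rho)}$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Brenier potential from $\rho_h$ to $m$. The set $\mathcal H$ of admissible functions $k$ with $|k|\leq\theta$ is convex and weak-$*$ compact in $L^\infty(\rho)$. On $\mathcal H$ consider
$$
k\longmapsto\T(\rho_k,m)-\int\phi\,k\,d\rho.
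$$
By \eqref{e:super}, this is an infimum of weak-$*$ continuous affine functions, so it has a maximizer $g$. Let $\tilde\phi$ be a Brenier potential from $\rho_g$ to $m$, and set $f=\tilde\phi-\phi$. By Lemma \ref{l:deriv},
\begin{equation}\label{e:EL}
\int fk\,d\rho\leq\int fg\,d\rho\qquad\text{for all }k\in\mathcal H.
\end{equation}
Adding a constant to $\tilde\phi$, we may assume that $0$ is a median of $f$ for the measure $\theta\rho$. Let $E=\X\cap\{f\neq0\}$. By the choice of the constant, some $k\in\mathcal H$ equals $\theta\sgn f$ on $E$. Then \eqref{e:EL} forces
\begin{equation}\label{e:bang}
g=\theta\sgn f\qquad\text{a.e.\ on }E.
\end{equation}

For $m$-a.e.\ $y$, the points $x=S_{\rho_h}(y)$ and $\tilde x=S_{\rho_g}(y)$ satisfy $y\in\partial\phi(x)\cap\partial\tilde\phi(\tilde x)$. Hence
$$
\tilde\phi(\tilde x)-\tilde\phi(x)\leq\sca{y}{\tilde x-x}\leq\phi(\tilde x)-\phi(x),
$$
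that is, $f(\tilde x)\leq f(x)$. It follows that $\rho_g(f>0)\leq\rho_h(f>0)$ and $\rho_h(f<0)\leq\rho_g(f<0)$. By \eqref{e:bang}, these inequalities read
$$
\int_{\{f>0\}}\theta\,d\rho\leq\int_{\{f>0\}}h\,d\rho,\qquad\int_{\{f<0\}}\theta\,d\rho\leq-\int_{\{f<0\}}h\,d\rho.
$$
This proves (ii).

Since $f$ is Lipschitz, $\nabla\phi=\nabla\tilde\phi$ a.e.\ on $\X\setminus E$. All the measures involved have densities, so $S_{\rho_h}$ and $S_{\rho_g}$ are the a.e.\ inverses of $\nabla\phi$ and $\nabla\tilde\phi$. Thus, for $m$-a.e.\ $y$, we have $x=\tilde x$ as soon as one of these two points lies outside $E$. This proves (iii). It also shows that $\rho_g$ and $\rho_h$ agree outside $E$, which together with \eqref{e:bang} gives (i).
\end{proof}

\subsection{Estimates in $L^q$}

\begin{proposition}\label{p:Lq}
Let $h$ be admissible. If \eqref{e:L} holds and $1<q\leq2$, then
\begin{equation}\label{e:Lq}
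\|X_h\|_{L^q(m)}\leq C_0\,p\,L_\rho\|h\|_{L^q(\rho)}.
\end{equation}
For any log-concave $\rho$ and any $1<q<\infty$,
\begin{equation}\label{e:Lqw}
\|X_h\|_{L^q(m)}\leq C_\rho\,(p^2+q)\,\Nn(h)^{1/q},\qquad\text{where }\ \Nn(h)=\int|h|\,e^{U/2}d\rho.
\end{equation}
\end{proposition}

\begin{proof}[Proof of \eqref{e:Lq}]
We may assume $q<2$. Let $L=C_0L_\rho$ be the constant in \eqref{e:L2}. We apply Lemma \ref{l:obstacle} with a constant $\theta\in(0,\frac12]$. By (ii), we have $\theta\rho(E)\leq2\int_{\{|h|>\theta/2\}}|h|\,d\rho$. By (iii), \eqref{e:L2} and (i),
\begin{align*}
\int\min(X_h/L,\theta)^2dm&\leq\theta^2\rho_h(E)+\int g^2d\rho\leq\frac52\theta^2\rho(E)+\int_{\{|h|\leq\theta\}}h^2d\rho\\
&\leq11\int\min(h^2,\theta|h|)\,d\rho.
\end{align*}
For $\theta>\frac12$, the inequality between the first and last terms follows directly from \eqref{e:L2}. For $t\geq0$,
$$
\int_0^\infty\min(t,\theta)^2\theta^{q-3}d\theta=\frac{2t^q}{q(2-q)},\qquad\int_0^\infty\min(t^2,\theta t)\,\theta^{q-3}d\theta=\frac{t^q}{(q-1)(2-q)}.
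$$
Integrating against $\theta^{q-3}d\theta$ therefore gives $\int(X_h/L)^qdm\leq\frac{11}2p\int|h|^qd\rho$.
\end{proof}

\begin{proof}[Proof of \eqref{e:Lqw}]
Write $\Nn=\Nn(h)$ and $U_1=U\circ S_{\rho_h}$. Taking $\beta=\delta=\frac1{4d}$ in \eqref{e:L2w}, we get
\begin{equation}\label{e:tail}
\int X_h^2\,e^{\max(U\circ S_\rho,\,U_1)/4d}\,dm\leq C\Nn.
\end{equation}
By \eqref{e:growth}, $X_h\leq2a(1+\max(U\circ S_\rho,U_1))$. Hence, for some $c>0$,
\begin{equation}\label{e:large}
m(X_h>\lambda)\leq C\Nn e^{-c\lambda}\qquad\text{for }\lambda\geq\tfrac12.
\end{equation}
Now let $\lambda\leq\frac12$ and $M=4d\log(1/\lambda)\geq2d$. We apply Lemma \ref{l:obstacle} with $\theta=\frac\lambda Me^{-U/M}$. By (iii),
$$
m(X_h>\lambda)\leq m(X_h>\lambda,\ U_1>M)+\rho_h(E\cap\{U\leq M\})+m(X_g>\lambda).
$$
The first term is at most $C\Nn\lambda^{-2}e^{-M/4d}=C\Nn/\lambda$, by \eqref{e:tail}. The second is at most $C\frac M\lambda\int_E\theta\,d\rho\leq CM\Nn/\lambda$, by (ii). For the third we use \eqref{e:L2w} with $\beta=0$ and $\delta=1/M$:
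$$
m(X_g>\lambda)\leq\frac{CM^2}{\lambda^2}\int g^2e^{U/M}d\rho\leq\frac{CM}\lambda\int|g|\,d\rho\leq\frac{CM\Nn}\lambda.
$$
Thus $m(X_h>\lambda)\leq C\Nn\lambda^{-1}\log(1/\lambda)$ for $\lambda\leq\frac12$. Together with \eqref{e:large}, this gives
$$
\int X_h^q\,dm\leq Cq\,\Nn\bigl((q-1)^{-2}+c^{-q}\,\Gamma(q)\bigr),
$$
where $\Gamma$ is Euler's function. Since $(q-1)^{-1}\leq p$, \eqref{e:Lqw} follows.
\end{proof}

\section{Proof of Theorems \ref{t:maps} and \ref{t:pot}: log-concave sources}\label{s:proofs}

We set $u=\phi_\mu-\phi_\nu$ and $W_p=W_p(\mu,\nu)$.

\subsection{Stability of potentials}

Let $h$ be bounded with $\int h\,d\rho=0$. By Lemma \ref{l:deriv}, $\Delta(\rho_{sh})/s\to\int uh\,d\rho$ as $s\to0^+$. Lemma \ref{l:four} and \eqref{e:Lq} then give
$$
\Bigl|\int uh\,d\rho\Bigr|\leq C_0\,p\,L_\rho W_p\|h\|_{L^q(\rho)}.
$$
Since $\int u\,d\rho=0$, the same holds for every bounded $h$ after doubling $C_0$. This proves \eqref{e:mainpot} by duality.

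\subsection{Stability of maps}\label{s:maps}

Let $\Y\subset B(0,R)$. Fix a unit vector $\ee$ and $\eps>0$. We build a perturbation $h$ with $\Nn(h)\leq C\eps$ for which $\Delta(\rho_h)$ controls $\partial_\ee u$. Constants depend only on $\rho$ and $R$.

\smallskip\noindent\emph{Step 1: One-dimensional bounds.}
As in \cite{delmer,CDM,merigot}, we use that the gradient of a convex Lipschitz function has bounded variation. Set
$$
\omega_\mu(x)=\partial_\ee\phi_\mu(x+\eps\ee)-\partial_\ee\phi_\mu(x)\geq0,\qquad\omega=\omega_\mu+\omega_\nu,\qquad r=\sqrt\rho.
$$
On any line parallel to $\ee$, the integral of $\omega$ is at most $4R\eps$, by monotonicity. On the same line $r$ is unimodal, so the integral of $|r(\cdot+\eps\ee)-r|$ is at most $2\eps$ times the supremum of $r$ on the line. By \eqref{e:growth}, this supremum is integrable over $\ee^\perp$. Therefore
\begin{equation}\label{e:oneD}
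\int\bigl(\omega(x)+\omega(x-\eps\ee)\bigr)r(x)\,dx+\int|r(x+\eps\ee)-r(x)|\,dx\leq C\eps.
\end{equation}

\smallskip\noindent\emph{Step 2: The perturbation.}
Set
$$
\xi=\frac{\partial_\ee u}{8R},\qquad n(x)=\min(\rho(x),\rho(x+\eps\ee)),\qquad j=\xi n,
$$
and define $h$ by $h\rho=j(\cdot-\eps\ee)-j$. Since $|\xi|\leq\frac14$, the function $h$ is admissible. We have $|\xi(x)-\xi(x-\eps\ee)|\leq\omega(x-\eps\ee)/8R$ and
\begin{equation}\label{e:rr}
(\rho(x)-\rho(x\pm\eps\ee))_+\leq2r(x)\,|r(x)-r(x\pm\eps\ee)|.
\end{equation}
It follows that
$$
|h|\rho\leq C\rho\,\omega(\cdot-\eps\ee)+Cr\sum_\pm|r-r(\cdot\pm\eps\ee)|.
$$
Since $e^{U/2}$ is a constant multiple of $1/r$, \eqref{e:oneD} gives $\Nn(h)\leq C\eps$. Likewise, \eqref{e:oneD} and \eqref{e:rr} give $\int(\rho-n)\,dx\leq C\eps$.

\smallskip\noindent\emph{Step 3: A lower bound on $\Delta(\rho_h)$.}
Start from the coupling $({\rm id},T_\mu)_\#\rho$. Keeping the second coordinate fixed, move the mass $j_+(x)dx$ from $x$ to $x+\eps\ee$, and the mass $j_-(x)dx$ from $x+\eps\ee$ to $x$. At most half of the mass at any point is moved, and the result is a coupling of $\rho_h$ and $\mu$. Hence
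$$
\T(\rho_h,\mu)-\T(\rho,\mu)\geq\eps\int j\,\partial_\ee\phi_\mu\,dx-\eps\int j_-\,\omega_\mu\,dx.
$$
On the other hand, by \eqref{e:super} and convexity,
$$
\T(\rho_h,\nu)-\T(\rho,\nu)\leq\int j\,\bigl(\phi_\nu(\cdot+\eps\ee)-\phi_\nu\bigr)dx\leq\eps\int j\,\partial_\ee\phi_\nu\,dx+\eps\int j_+\,\omega_\nu\,dx.
$$
We subtract, and use \eqref{e:oneD} and $\int(\rho-n)\,dx\leq C\eps$, to get
$$
\Delta(\rho_h)\geq\frac\eps{8R}\int|\partial_\ee u|^2d\rho-C\eps^2.
$$

\smallskip\noindent\emph{Step 4: Conclusion.}
By Lemma \ref{l:four} and \eqref{e:Lqw}, $\Delta(\rho_h)\leq C(p^2+q)W_p\,\eps^{1/q}$. Summing over $\ee=e_1,\dots,e_d$, we find
$$
\|T_\mu-T_\nu\|^2_{L^2(\rho)}\leq C\eps+C(p^2+q)W_p\,\eps^{-1/p}.
$$
The choice $\eps=((p^2+q)W_p)^{p/(p+1)}$ gives
\begin{equation}\label{e:uniformp}
\|T_\mu-T_\nu\|^2_{L^2(\rho)}\leq C_{\rho,\Y}\bigl((p^2+q)W_p\bigr)^{\frac p{p+1}},
\end{equation}
with a constant independent of $p$. This proves \eqref{e:main}.

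Since $|T_\mu-T_\nu|\leq2R$, it suffices to prove \eqref{e:one} and \eqref{e:infty} when the distance on the right is in $(0,e^{-2})$. For \eqref{e:infty}, take $p=|\log W_\infty|$ in \eqref{e:uniformp} and use $W_p\leq W_\infty$. For \eqref{e:one}, take $q=|\log W_1|$ and use $W_p\leq(2R)^{1/q}W_1^{1/p}\leq CW_1$. Finally, if \eqref{e:L} holds and $p\geq2$, then \eqref{e:Lq} can be used in place of \eqref{e:Lqw}, because $\int|h|^qd\rho\leq\Nn(h)$. This replaces $p^2+q$ by $p$ in \eqref{e:uniformp} and proves the last assertion of Theorem \ref{t:pot}.

\begin{remark}\label{r:quarter}
Suppose only that $\rho\leq C\rho_0$ for some log-concave density $\rho_0$, as in both settings of Theorem \ref{t:LM}. Then \eqref{e:map} holds with $\alpha=1/4$ for every $p>1$. This is a variant of results in \cite{merigot,WW1}, and here is a proof. Let $\sigma$ be the image of $\rho$ under $x\mapsto x+\eps\sgn(\partial_\ee u(x))\,\ee$. Arguing as in Step 3, with \eqref{e:oneD} for $\rho_0$, we get $\Delta(\sigma)\geq\eps\int|\partial_\ee u|\,d\rho-C\eps^2$. Lemma \ref{l:four} and the triangle inequality give $\Delta(\sigma)\leq(2\|x\|_{L^q(\rho)}+\eps)W_p\leq(Cq+\eps)W_p$. With $\eps=(qW_p)^{1/2}$ we obtain $\|T_\mu-T_\nu\|^2_{L^2(\rho)}\leq C(qW_p)^{1/2}$. As above, \eqref{e:one} follows as well.
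\end{remark}

\subsection{Sharpness of the exponent}

We adapt to a general source the three-atom example given in \cite{openai} for the cube. After a translation, $\rho$ is bounded below on a cube $Q=[-r,r]^d$ with $0<r\leq1$. For $0<t<r/2$, let $\mu$ be the image of $\rho$ under the gradient of $\max(|x_1|,t)$. It has atoms at $\pm e_1$, and an atom of mass at most $Ct$ at $0$. Let $\nu$ be obtained by moving this last atom to $te_2$. Then $W_p\leq Ct^{1+1/p}$.

The potential $\phi_\nu$ has the form $\max(x_1+c_1,-x_1+c_2,tx_2+c_3)$. If $c_3-c_1\leq t$, then $T_\mu=0$ and $T_\nu=\pm e_1$ on $Q\cap\{t+tx_2<x_1<t\}$. If $c_3-c_1>t$, then $T_\mu=e_1$ and $T_\nu\in\{-e_1,te_2\}$ on $Q\cap\{t<x_1<t+tx_2\}$. In both cases $\|T_\mu-T_\nu\|_{L^2(\rho)}^2\geq ct$. Letting $t\to0$ shows that \eqref{e:map} requires $\alpha(1+1/p)\leq1/2$. This completes the proof of Theorem \ref{t:maps}.

\section{Proof of Theorem \ref{t:endpoint}: counterexample for $p=\infty$}\label{s:endpoint}

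The example rests on the classical fact that a function with bounded Laplacian can have unbounded second derivatives. Let $\rho$ be the uniform density on $\K=[1,3]\times[-1,1]^{d-1}$, and let $\rho^+$ be the uniform density on $\K^+=\K\cap\{x_3>0\}$. Set $\Sigma=\K\cap\{x_3=0\}$.

\subsection{A family of potentials}

We use the coordinates $s=x_1$, $w_2=x_2$, $w_3=x_3/x_1$. The remaining variables play no role. In these coordinates Lebesgue measure is $s\,ds\,dw$, and subscripts $2,3$ on functions denote derivatives in $w_2,w_3$.

Let $\chi$ be smooth, even, supported in $[-1,1]$, and equal to $\cosh(\sqrt2\,\cdot)$ on $[-\frac12,\frac12]$. For $n\geq1$ and $\lambda_k=4^k\pi$, set
$$
g=\sum_{k=1}^n\cos(\lambda_kw_2)\chi(\lambda_kw_3),\qquad B=3\sum_{k=1}^n\cos(\lambda_kw_2)(\chi''-2\chi)(\lambda_kw_3),\qquad v=g+(s-2)B.
$$
The terms of $B$ have disjoint supports, so $|B|\leq C_0$. Termwise differentiation gives $2g_{22}+g_{33}+\frac13B_{22}=0$, which means that $\int_1^3(sv_{22}+v_{33})\,ds=0$.

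Let $\xi$ be the vector field whose components in the coordinates $(s,w_2,w_3)$ are
$$
\Bigl(\frac1s\int_1^s(s'v_{22}+v_{33})(s',w)\,ds',\ -v_2,\ -\frac{v_3}s\Bigr).
$$
It is smooth and divergence-free. It is tangent to $\Sigma$ and to the faces $x_1=1$, $x_1=3$ and $x_2=\pm1$, and it vanishes near $x_3=\pm1$. Its flow $\Theta_t$ therefore preserves both $\rho$ and $\rho^+$.

The function $f=x_2^2/2+x_3^2/(2x_1)$ is convex on $\K$, with Euclidean gradient $(-w_3^2/2,w_2,w_3)$. Hence, in Euclidean components,
$$
D^2f\,\xi=\Bigl(\frac{w_3v_3}s,-v_2,-\frac{v_3}s\Bigr),\qquad\nabla v=\Bigl(B-\frac{w_3v_3}s,v_2,\frac{v_3}s\Bigr),
$$
and $D^2f\,\xi+\nabla v=Be_1$. Let $\tau=1/\|\xi\|_\infty$ and $f_t=f+\frac\tau2|x|^2+tv$. The derivative of $\nabla f_t\circ\Theta_t$ at $t=0$ is $Be_1+\tau\xi$. We can thus fix $t>0$, depending on $n$, so small that $f_t$ is convex on $\K$ and $|\nabla f_t\circ\Theta_t-\nabla f_0|\leq C_0t$. Then
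\begin{equation}\label{e:Winf}
W_\infty(\nabla f_{t\#}\rho,\nabla f_{0\#}\rho)\leq C_0t,\qquad W_\infty(\nabla f_{t\#}\rho^+,\nabla f_{0\#}\rho^+)\leq C_0t.
\end{equation}

The function $v$ has zero mean on $\K$, and $v\geq n/2$ where $|x_2|,|x_3|\leq4^{-n}/8$. For $n=\lceil p\rceil$ this gives $\|f_t-f_0\|_{L^p(\rho)}\geq cpt$. Together with \eqref{e:Winf}, this proves the second assertion of the theorem.

On $\Sigma$ we have $v=\sum_k\cos(\lambda_kx_2)$. Its mean is $0$, the mean of $v^2$ is $n/2$, and the mean of $v^4$ is at most $3n^2/4$. By H\"older's inequality,
\begin{equation}\label{e:trace}
\inf_{c'\in\R}\int_\Sigma|f_t-f_0-c'|\geq\frac t2\int_\Sigma|v|\geq c\,t\sqrt n.
\end{equation}

\subsection{From potentials to maps}

We turn \eqref{e:trace} into the displacement of an interface. For $i\in\{0,t\}$ let $m_i=\nabla f_{i\#}\rho^+$. For small $\eps>0$, let $\mu_i^\eps$ be the average of $\delta_0$ and of the image of $m_i$ under $y\mapsto\frac12(e_3+\eps y)$. These measures are supported in the unit ball, and $W_\infty(\mu_0^\eps,\mu_t^\eps)\leq C_0\eps t$ by \eqref{e:Winf}.

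Up to a constant, the Brenier potential from $\rho$ to $\mu_i^\eps$ is $\frac12\max(0,x_3+\eps f_i^\eps)$, where $f_i^\eps$ is a supremum of affine functions with slopes in the support of $m_i$. In particular the $f_i^\eps$ are convex and equi-Lipschitz. The set $A_i^\eps=\K\cap\{x_3+\eps f_i^\eps>0\}$ has half the volume of $\K$, and $\nabla f_i^\eps$ sends the uniform density on it to $m_i$.

For small $\eps$, the function $x_3+\eps f_i^\eps$ is increasing in $x_3$. The volume constraint then forces $f_i^\eps$ to vanish somewhere on $\Sigma$. So along a sequence $\eps\to0$, the functions $f_i^\eps$ converge uniformly on $\K$ and $|A_i^\eps\triangle\K^+|\to0$. The limit is a potential from $\rho^+$ to $m_i$, hence equals $f_i+c_i$ on $\K^+$ for some constant $c_i$. Thus $A_i^\eps$ is the part of $\K$ above a graph $x_3=-\eps(f_i+c_i)|_\Sigma+o(\eps)$, and \eqref{e:trace} gives
$$
|A_0^\eps\triangle A_t^\eps|\geq c\,\eps t\sqrt n-o(\eps).
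$$
On this symmetric difference the two Brenier maps differ by at least $1/4$. For small $\eps$ in our sequence we obtain
$$
\|T_{\mu_0^\eps}-T_{\mu_t^\eps}\|^2_{L^2(\rho)}\geq c\sqrt n\;W_\infty(\mu_0^\eps,\mu_t^\eps),
$$
with $c>0$ independent of $n$. Since $n$ is arbitrary, Theorem \ref{t:endpoint} follows.

\section{Proof of Theorems \ref{t:density} and \ref{t:domain}: counterexamples beyond log-concavity}\label{s:beyond}

\subsection{Tilted slabs}

Both proofs use the same pair of polyhedral potentials. Their slopes differ by $\eps^2$ and their values differ by an amount of order $\eps$. A small change in the density makes corresponding cells have equal masses. If $\phi$ is a maximum of finitely many affine functions, the \emph{cell} of one of them is the open convex set where it exceeds all the others.

\begin{lemma}\label{l:slabs}
Let $n\geq2$, $Q=[-1,1]^n$, $\vartheta\in\{0,1\}$ and $0<\eta\leq\frac1{16}$. Let $\eps=1/N$, where $N$ is even and large enough in terms of $\eta$. There are two functions $\phi^\pm\geq0$ on $\R^n$, each a maximum of affine functions indexed by the same finite set, with slopes $y_\iota^\pm$ and cells $C_\iota^\pm$, and there is a smooth function $b$ with compact support in the interior of $Q$, such that:
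\begin{enumerate}[(i)]
\item $|y_\iota^\pm|\leq4$ and $|y_\iota^+-y_\iota^-|\leq\eps^2$, and $\phi^\pm\leq2$ on $Q$;
\item outside $Q$ we have $\phi^+=\phi^-$ and $C_\iota^+=C_\iota^-$, and $C^\pm_\iota\subset Q$ whenever $y_\iota^+\neq y_\iota^-$;
\item $\int_{C_\iota^+\cap Q}(1+b+\vartheta\phi^+)\,dx=\int_{C_\iota^-\cap Q}(1+b+\vartheta\phi^-)\,dx$ for every $\iota$;
\item $\|b\|_{C^k}\leq C_{n,k}\,\eta\,\eps^{-k}$ for every $k\geq0$;
\item $\int_Q|\nabla\phi^+-\nabla\phi^-|^2dx\geq c_n\eta\eps$, and $\int_Q|\phi^+-\phi^--c'|\,dx\geq c_n\eta\eps$ for every $c'\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The potentials.}
For integers $|i|\leq N$, let $\alpha_i=\frac12\sin(\pi i/2)$ and $\beta_i=\frac{\eta N}\pi\sin(\pi i/N)$, and set
$$
f_i^\pm(x)=2i\eps x_1-i^2\eps^2\pm\eps^2(\alpha_ix_2+\beta_i),\qquad f^\pm=\max_if_i^\pm,\qquad g(x)=4\max_{j\geq2}|x_j|-2.
$$
We take $\phi^\pm=\max(f^\pm,g)$. It is non-negative because $f_0^\pm=0$. The increments $\alpha_i'=\alpha_{i+1}-\alpha_i$ and $\beta_i'=\beta_{i+1}-\beta_i$ satisfy $|\alpha_i'|=\frac12$ and $|\beta_i'|\leq\eta$. We have $f_{i+1}^\pm-f_i^\pm=2\eps(x_1-t_i^\pm)$, where
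$$
t_i^\pm=\eps\bigl(i+\tfrac12\bigr)\mp\tfrac\eps2(\alpha_i'x_2+\beta_i'),\qquad -N\leq i<N.
$$
For $|x_2|\leq1$, $t_i^\pm$ is within $\eps/3$ of $\eps(i+\frac12)$. So in $Q$ the maximal index is $i$ on the slab $t_{i-1}^\pm<x_1<t_i^\pm$, and
\begin{equation}\label{e:fpm}
f^\pm(x)=x_1^2\pm\frac{\eta\eps}\pi\sin(\pi x_1)+O(\eps^2)\qquad\text{on }Q.
\end{equation}
This gives (i).

For $|i|<N$, the cell of $f_i^\pm$ contains $i\eps e_1$. It does not meet $\partial Q$: on the faces $|x_1|=1$ one of $f^\pm_{N},f^\pm_{-N}$ is larger, and on the other faces $g=2$ is larger. Being convex, this cell lies in $Q$. The other affine pieces, namely $f^\pm_N$, $f^\pm_{-N}$ and those of $g$, do not depend on the sign. This proves (ii).

Let $I^\pm=Q\cap\{f^\pm>g\}$ and $D=Q\cap\{x_1^2>g\}$. By \eqref{e:fpm},
$$
|I^\pm\triangle D|\leq C\eta\eps,\qquad|I^+\triangle I^-|\geq c\eta\eps.
$$
On $I^+\triangle I^-$ the two gradients differ by at least $3$. On $Q\cap\{g\leq0\}$ we have $\phi^+-\phi^-=\frac{2\eta\eps}\pi\sin(\pi x_1)+O(\eps^2)$. This proves (v).

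\smallskip\noindent\emph{Step 2: Balancing the masses.}
The reflection $x_1\mapsto-x_1$ exchanges $f^+$ and $f^-$ and preserves each affine piece of $g$. Hence (iii) holds with $b=0$ for each cell coming from $g$, and also for the union $I^\pm$ of the remaining cells. For $-N\leq i<N$, let $H_i^\pm=I^\pm\cap\{x_1<t_i^\pm\}$, which up to a null set is the union of the cells of index at most $i$ in $Q$. Set
$$
\delta_i=\int_{H_i^+}(1+\vartheta\phi^+)\,dx-\int_{H_i^-}(1+\vartheta\phi^-)\,dx.
$$
We replace $I^\pm$ by $D$, $\phi^\pm$ by $x_1^2$, and $\beta_i'$ by $0$. This changes $\delta_i$ by $O(\eta\eps)$. The two resulting integrals are equal, by the reflection $x_2\mapsto-x_2$. Hence $|\delta_i|\leq C\eta\eps$.

Consider the box
$$
Z_i=\Bigl\{|x_1-\eps(i+\tfrac12)|<\tfrac\eps{32},\quad\tfrac14<-\sgn(\alpha_i')x_2<\tfrac13,\quad|x_j|<\tfrac13\text{ for }j\geq3\Bigr\}.
$$
On $Z_i$ we have $t_i^-<x_1<t_i^+$ and $g<0$. So $Z_i$ lies in the cell of $f_i^+$ and in the cell of $f_{i+1}^-$. Let $b$ vanish outside these boxes. On $Z_i$, let it be a fixed bump function rescaled to $Z_i$ and multiplied by a constant so that $\int_{Z_i}b=-\delta_i$. Since $|Z_i|=c\eps$, (iv) holds. Moreover
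$$
\int_{H_i^+}b-\int_{H_i^-}b=\int_{Z_i}b=-\delta_i,\qquad\int_{I^+}b=\int_{I^-}b.
$$
Taking differences over consecutive indices gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{t:density}}

Choose cubes $Q_k=z_k+r_kQ$ in $\R^d$ whose doubles are disjoint, lie in a small ball where $\rho_0$ is continuous and positive, and shrink to a point. Choose a sequence $\eta_k\to0$ with small supremum. Let $\phi_k^\pm$ and $b_k$ be given by Lemma \ref{l:slabs} with $n=d$, $\vartheta=0$ and parameters $\eta_k,\eps_k$. The numbers $\eps_k$ are fixed below.

On $Q_k$ replace $\rho_0$ by $\rho_0(z_k)\bigl(1+b_k((x-z_k)/r_k)\bigr)$. On the rest of the doubled cube, interpolate continuously between $\rho_0(z_k)$ and $\rho_0$. Let $\rho$ be the resulting function, normalized to have mass one. If the ball and $\sup_k\eta_k$ are small enough, then by (iv), $\rho=e^{-F}\rho_0$ with $F$ continuous and $\|F\|_\infty\leq\eta$, for any choice of the $\eps_k$.

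Let $\mu_k^\pm$ be the image of $\rho$ under the gradient of the convex function $\frac{r_k}4\phi_k^\pm((x-z_k)/r_k)$. These gradients are the Brenier maps, and by (i) the targets are supported in the unit ball. By (ii) and (iii), corresponding atoms have the same mass. Hence $W_\infty(\mu_k^+,\mu_k^-)\leq\eps_k^2$. By (v),
$$
\|T_{\mu_k^+}-T_{\mu_k^-}\|_{L^2(\rho)}^2\geq c_k\eps_k,\qquad\|\phi_{\mu_k^+}-\phi_{\mu_k^-}\|_{L^2(\rho)}\geq c_k\eps_k,
$$
where $c_k>0$ does not depend on the sequence $(\eps_j)$. We choose $\eps_k\to0$ with $\eps_k^{1/k}\leq c_k$. Since $W_p\leq W_\infty$, letting $k\to\infty$ shows that \eqref{e:map} requires $\alpha\leq1/4$ and that \eqref{e:pot} requires $\alpha\leq1/2$. \qed

\subsection{Proof of Theorem \ref{t:domain}}

We now realize the oscillating density as the thickness of a thin layer under the boundary. Let $\ell\in\{1,2,\dots,\infty\}$ and $\ell_k=\min(k,\ell)$, and write $x=(x',x_d)$. Start from a smooth bounded convex domain contained in $\{x_d<0\}$, whose boundary contains a disc of $\{x_d=0\}$. In this disc choose disjoint cubes $Q_k=z_k+r_kQ\subset\R^{d-1}$ shrinking to the center.

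Let $\phi_k^\pm$ and $b_k$ be given by Lemma \ref{l:slabs} with $n=d-1$, $\vartheta=1$, a parameter $\eps_k$, and a fixed $\eta$ so small that $|b_k|\leq\frac12$. Set $\tau_k=\gamma_k\eps_k^{\ell_k}$. By (iv), we can choose $\gamma_k>0$, independently of $\eps_k$, so that $\tau_kb_k((\cdot-z_k)/r_k)$ has $C^{\ell_k}$ norm at most $2^{-k}$. We also require that $4\gamma_k\leq r_k$, and that $Q_k\times[-3\gamma_k,0)$ lies in the initial domain.

Let $\X$ be obtained by replacing the disc with the graph
$$
x_d=\sum_k\tau_k\,b_k\bigl((x'-z_k)/r_k\bigr).
$$
This is a bounded $C^\ell$ domain. Let $\rho$ be its uniform density, and let $\mu_k^\pm$ be the image of $\rho$ under the gradient of the convex function
$$
\Phi_k^\pm(x)=\tfrac12\max\Bigl(0,\ x_d+\tau_k\bigl(1+\phi_k^\pm((x'-z_k)/r_k)\bigr)\Bigr).
$$
These measures are supported in the unit ball.

Over $Q_k$, the cell of $\Phi_k^\pm$ with index $\iota$ meets $\X$ in a set of volume
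$$
\tau_kr_k^{d-1}\int_{C_\iota^\pm\cap Q}(1+b_k+\phi_k^\pm)\,dx'.
$$
Elsewhere the cells of $\Phi_k^+$ and $\Phi_k^-$ coincide, by (ii). By (iii), corresponding non-zero atoms of $\mu_k^+$ and $\mu_k^-$ have the same mass, and therefore so do the atoms at $0$. By (i) and (ii), the atoms that move have total mass at most $C_k\tau_k$, and they move by at most $C_k\tau_k\eps_k^2$.

The two maps differ by at least $1/2$ between the boundaries of $\{\Phi_k^+>0\}$ and $\{\Phi_k^->0\}$. By (v), this region has volume at least $c_k\tau_k\eps_k$. Consequently,
$$
W_p(\mu_k^+,\mu_k^-)\leq C_k\,\eps_k^{2+\ell_k(1+1/p)},\qquad\|T_{\mu_k^+}-T_{\mu_k^-}\|^2_{L^2(\rho)}\geq c_k\,\eps_k^{\ell_k+1},
$$
where $C_k$ and $c_k$ depend neither on $p$ nor on the sequence $(\eps_j)$. We choose $\eps_k\to0$ with $\max(C_k,1/c_k,1)\leq\eps_k^{-1/k}$.

If $\ell<\infty$, letting $k\to\infty$ shows that \eqref{e:map} requires $2\alpha(2+\ell+\ell/p)\leq\ell+1$, which is the stated bound. If $\ell=\infty$, then for every $p>1$,
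$$
\frac{\|T_{\mu_k^+}-T_{\mu_k^-}\|^2_{L^2(\rho)}}{W_p(\mu_k^+,\mu_k^-)^{p/(p+1)}}\geq\eps_k^{\frac2k-\frac{p-1}{p+1}}\longrightarrow+\infty,
$$
so \eqref{e:main} fails. \qed

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{brenier} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{CDM} G. Carlier, A. Delalande and Q. M\'erigot, Quantitative stability of the pushforward operation by an optimal transport map, \emph{Found. Comput. Math.} 25 (2025).

\bibitem{delmer} A. Delalande and Q. M\'erigot, Quantitative stability of optimal transport maps under variations of the target measure, \emph{Duke Math. J.} 172 (2023), 3321--3357.

\bibitem{gigli} N. Gigli, On H\"older continuity-in-time of the optimal transport map towards measures along a curve, \emph{Proc. Edinb. Math. Soc.} 54 (2011), 401--409.

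\bibitem{HZ} B.-X. Han and Z.-N. Zhu, The coupled Bochner method in optimal transport, arXiv:2611.40681.

\bibitem{HZ2} B.-X. Han and Z.-N. Zhu, Stability of optimal transport on sub-Riemannian manifolds, arXiv:2610.09688.

\bibitem{letrouit} C. Letrouit, Unstable optimal transport maps, \emph{C. R. Math.} 364 (2026), 333--344.

\bibitem{LMa} C. Letrouit and T. Manole, Sharp stability of Brenier potentials and its link to Poincar\'e inequalities, arXiv:2610.37659.

\bibitem{gluing} C. Letrouit and Q. M\'erigot, Gluing methods for quantitative stability of optimal transport maps, arXiv preprint, 2024.

\bibitem{mccann} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{merigot} Q. M\'erigot, Sharp stability of Brenier maps via quantitative regularity of potentials, preprint, 2026.

\bibitem{openai} OpenAI, Sharp one-third stability of Brenier maps, preprint, September 2026, \url{https://github.com/openai/math}.

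\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.

\bibitem{ruan} Y. Ruan, Sharp potential and Brenier map $W_2$-stability for log-concave sources, arXiv:2610.39272.

\bibitem{WW1} S. Wang and X. Wang, Quantitative stability of optimal transport via regularization, arXiv:2610.09640.

\bibitem{WW2} S. Wang and X. Wang, One-third H\"older stability of optimal transport maps from log-concave sources, arXiv:2611.05534.

\end{thebibliography}

\end{document}
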